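\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[The bilinear Hilbert transform and a paraproduct]
{A short proof of the $L^p$ estimates for the tensor product of the bilinear
Hilbert transform and a paraproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Silva proved $L^p$ estimates for bilinear multipliers that behave like the
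bilinear Hilbert transform in one variable and like a paraproduct in the other.
Benea and Muscalu extended them to the whole Lacey--Thiele range. Both proofs
reopen the time frequency analysis in order to obtain $l^\infty$ valued
inequalities. We deduce the result, in the whole range, from the scalar one
dimensional estimate of Lacey and Thiele, used as a black box. The deduction
rests on two short lemmas, one on Gaussian randomization and one on functions
with one sided spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Given linear subspaces $\Gamma_1,\Gamma_2\subset\R^2$, let $m(\xi,\eta)$ be
smooth for $\xi\notin\Gamma_1$, $\eta\notin\Gamma_2$, with
\begin{equation}\label{symbol}
|\partial_\xi^\alpha\partial_\eta^\beta m(\xi,\eta)|
\le C_{\alpha,\beta}\dist(\xi,\Gamma_1)^{-|\alpha|}\dist(\eta,\Gamma_2)^{-|\beta|}
\end{equation}
for all multi-indices $\alpha,\beta$. Such a symbol acts on pairs of Schwartz
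functions on the plane by
\[
T_m(f,g)(x,y)=\int_{\R^4} m(\xi,\eta)\hat f(\xi_1,\eta_1)\hat g(\xi_2,\eta_2)
e^{2\pi i(x(\xi_1+\xi_2)+y(\eta_1+\eta_2))}\,d\xi\,d\eta ,
\]
and one asks for the estimates
\begin{equation}\label{holder}
\|T_m(f,g)\|_r\lesssim\|f\|_p\|g\|_q,\qquad \frac1p+\frac1q=\frac1r .
\end{equation}

Muscalu, Pipher, Tao and Thiele \cite{MPTT} proved \eqref{holder} for $p,q>1$,
$r<\infty$, when both subspaces are trivial. They showed that every such
estimate can fail when both are lines, and their Question 8.2 concerns the case
of one line and one point. The one parameter prototype of a multiplier singular
along a line is the bilinear Hilbert transform, for which the basic result is
due to Lacey and Thiele \cite{LT1,LT2}.

\begin{thm}\label{BHT}
Let $1<p,q\le\infty$, $\frac1p+\frac1q=\frac1r$ and $\frac23<r<\infty$. Then
\[
\Big\|\,\mathrm{p.v.}\!\int_\R f(\cdot+t)g(\cdot-t)\frac{dt}t\Big\|_r
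\lesssim\|f\|_p\|g\|_q .
\]
\end{thm}

From now on $\Gamma_2=\{0\}$, and $\Gamma_1$ is a \emph{non degenerate} line:
none of $\xi_1$, $\xi_2$, $\xi_1+\xi_2$ vanishes identically on it. Following
\cite{Si}, we then write $BP$ for $T_m$. The symbol need not be a product of a
function of $\xi$ and a function of $\eta$.

Silva \cite[Theorem 1.3]{Si} answered the question of \cite{MPTT} by proving
\eqref{holder} for $BP$ under the conditions $p,q>1$, $\frac1p+\frac2q<2$ and
$\frac2p+\frac1q<2$. Benea and Muscalu \cite{BM1} reached the range of
Theorem~\ref{BHT}; see \cite{BM2} for general symbols. We give a new proof of
this result.

\begin{thm}[Main Theorem]\label{main}
The operator $BP$ satisfies \eqref{holder} whenever $1<p,q\le\infty$ and
$\frac23<r<\infty$.
\end{thm}

\begin{remark}
Silva's conditions force $r>\frac34$, so Theorem~\ref{main} contains his
theorem. Only the two axes are called degenerate in \cite{Si}, but the line
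$\xi_1+\xi_2=0$ must be excluded there too. Indeed, for $m=\sgn(\xi_1+\xi_2)$
the function $T_m(f,g)$ is a multiple of the Hilbert transform of $fg$ in $x$,
and \eqref{holder} fails at $p=q=2$ for Gaussians.
\end{remark}

Let us explain where the difficulty lies. A Littlewood--Paley decomposition in
$y$ produces sums of the form
\begin{equation}\label{lowhigh}
\sum_j B_j(S_jf,\Delta_jg).
\end{equation}
Here $S_j$ and $\Delta_j$ localize to $|\eta|\ll2^j$ and $|\eta|\sim2^j$, and
the $B_j$ are operators of bilinear Hilbert transform type in $x$, which vary
with $j$. The sequence $(S_jf)_j$ is controlled only in $l^\infty$, so
\cite{Si} and \cite{BM1} establish
$L^p(l^\infty)\times L^q(l^2)\to L^r(l^2)$ bounds for the family $B_j$. This
requires localized time frequency estimates, nested exceptional sets or
stopping times, and multilinear interpolation. Vector valued bounds can also be
derived from sparse domination \cite{CDO} and weighted extrapolation
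\cite{CUM}, which again start from localized refinements of
Theorem~\ref{BHT}. Di Plinio and Ou \cite{DO} treat $BP$ in the Banach range
through an operator valued multiplier theorem.

Our proof needs no $l^\infty$ valued estimate. We move the frequency cutoff
from $f$ to the output, which turns \eqref{lowhigh} into sums of the form
\[
\sum_j\Delta_jB_j(f,\Delta_j'g).
\]
The first argument no longer depends on $j$, and two points remain.
\begin{itemize}
\item We need an $l^2$ valued estimate for the family $B_j$. It follows from
the scalar estimate for model sums by a general randomization argument
(Lemma~\ref{random}).
\item We need to discard the outer operators $\Delta_j$, which are unbounded on
$L^r$ for $r<1$. We split $f$ into its analytic and anti-analytic parts in $y$.
Then $B_j(f,\Delta_j'g)$ is analytic or anti-analytic up to a modulation, and
subharmonicity takes the place of convexity (Lemma~\ref{synthesis}).
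\end{itemize}

Apart from the classical linear inequalities listed in Section~\ref{notation},
we quote one result: the scalar, unweighted, one dimensional model estimate by
which Theorem~\ref{BHT} is proved (Theorem~\ref{LT}). Some input of this kind
is unavoidable, since Theorem~\ref{main} implies Theorem~\ref{BHT}. We use no
result of \cite{Si} or \cite{BM1}.

The ingredients have well known ancestors. Lemma~\ref{random} combines the
Marcinkiewicz--Zygmund randomization, applied to a single bilinear Hilbert
transform in \cite{GL}, with the truncation proof of Grothendieck's inequality
\cite[Chapter 1]{DJT}. See \cite{Ka} for Grothendieck type inequalities in
quasi-Banach lattices. The use of analytic functions for paraproducts goes back
to Calder\'on \cite{Ca}, and Lemma~\ref{peetre} is a one sided form of Peetre's
maximal inequality \cite{Pe}. In the Banach range, it is known from \cite{DLMV}
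that vector valued paraproducts can be bounded without a maximal function
hypothesis. Passing to a square function through Hardy spaces when $r\le1$ is
also a step in \cite{BM1}. The discretization is the usual one
\cite{CM,MTT}.

The two lemmas are proved in Sections~\ref{secrandom} and~\ref{seconesided}.
Section~\ref{disc} reduces Theorem~\ref{main} to model operators,
Section~\ref{tf} states the scalar estimate, and Section~\ref{proof} completes
the proof.

\section{Notation}\label{notation}

The constants implicit in $\lesssim$ may depend on the exponents, on
$\Gamma_1$, on the constants in \eqref{symbol} and on fixed cutoff functions,
but never on the finite index sets that appear below. We write
$\hat h(\eta)=\int h(y)e^{-2\pi iy\eta}dy$ and
$\lb h,\varphi\rb=\int h\bar\varphi$. The \emph{spectrum} of $h$ is the support
of $\hat h$, and $\theta(D)$ is the Fourier multiplier with symbol $\theta$. On
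functions of $(x,y)$ it always acts in $y$. For an interval or cube $Q$, the
set $cQ$ is its dilate by $c$ about its center. The Hardy--Littlewood maximal
operator on $\R$ is $M$, and $M_{1/2}h=(M|h|^{1/2})^2$.

Fix $\sigma\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
$\psi(\eta)=\sigma(\eta)-\sigma(2\eta)$, so that $\sum_j\psi(2^{-j}\eta)=1$ for
$\eta\ne0$. Let $\Theta$ be the class of smooth functions $\theta$ supported in
$\{\frac1{16}\le|\eta|\le16\}$ with $\|\theta\|_{C^6}\le1$. Let $\cD$ be the
space of functions on $\R^2$ whose Fourier transform lies in
$C_c^\infty(\R\times(\R\setminus\{0\}))$.

We use the $L^p$ boundedness of the Hilbert transform for $1<p<\infty$, and the
following inequalities on $\R$:
\begin{align}
\|(\theta(2^{-j}D)h)_j\|_{L^p(l^2)}&\lesssim\|h\|_p,
&&1<p<\infty,\ \theta\in\Theta,\label{LP}\\
\|h\|_r&\lesssim\|(\psi(2^{-j}D)h)_j\|_{L^r(l^2)},&&0<r<\infty,\label{revLP}\\
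\|(M_{1/2}h_j)_j\|_{L^r(l^2)}&\lesssim\|(h_j)_j\|_{L^r(l^2)},
&&\tfrac12<r<\infty.\label{FS}
\end{align}
In \eqref{revLP}, $h$ is a Schwartz function with compact spectrum not
containing $0$. The first two are the Littlewood--Paley inequalities. For
$r\le1$, \eqref{revLP} follows from the square function characterization of the
Hardy space $H^r$ \cite[Section 2.2]{Gr}. The third is the Fefferman--Stein
inequality \cite{FS} in $L^{2r}(l^4)$.

\section{Randomization}\label{secrandom}

The next lemma says that a scalar estimate which tolerates arbitrary bounded
coefficients extends to Hilbert spaces.

\begin{lemma}\label{random}
Let $1<p,q<\infty$ and $\frac1r=\frac1p+\frac1q$. For $s$ in a finite set $S$,
let $a_s$ and $b_s$ be linear functionals on $L^p(\R)$ and $L^q(\R)$, and let
$e_s\in L^r(\R)$. Assume that
\begin{equation}\label{scalar}
\Big\|\sum_{s}c_s\,a_s(f)\,b_s(g)\,e_s\Big\|_r\le A\|f\|_p\|g\|_q
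\end{equation}
for all $f,g$ and all complex numbers $|c_s|\le1$. Let $(f_j)$ and $(g_k)$ be
finite sequences in $L^p$ and $L^q$, and let $u_s$ be vectors in a Hilbert
space $H$ with
\begin{equation}\label{lambda}
\|u_s\|_H\le\lambda_s:=\Big(\sum_j|a_s(f_j)|^2\Big)^{1/2}
\Big(\sum_k|b_s(g_k)|^2\Big)^{1/2}.
\end{equation}
Then
\[
\Big\|\sum_su_se_s\Big\|_{L^r(H)}
\le C_{p,q}\,A\,\|(f_j)\|_{L^p(l^2)}\|(g_k)\|_{L^q(l^2)} .
\]
\end{lemma}

\begin{proof}
Discard the indices with $\lambda_s=0$, and normalize the two norms on the
right to be $1$. Let $K$ be the supremum of
$\|\sum_s\lambda_sv_se_s\|_{L^r(H)}$ over all Hilbert spaces $H$ and all
$v_s\in H$ with $\|v_s\|\le1$. It is finite because $S$ is, and we must show
that $K\lesssim A$.

Fix such vectors $v_s$. We may assume that $H=\C^d$. Let $\gamma_n$,
$\gamma_j'$, $\gamma_k''$ be independent standard complex Gaussians on a
probability space $\Omega$, and put
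\[
X_s=\sum_{n=1}^d v_{s,n}\gamma_n,\qquad F=\sum_j\gamma_j'f_j,\qquad
G=\sum_k\gamma_k''g_k,\qquad Y_s=\frac{a_s(F)\,b_s(G)}{\lambda_s}.
\]
For each $s$, the pair $(X_s,Y_s)$ has the law of $(\|v_s\|Z,Z'Z'')$, where
$Z,Z',Z''$ are independent standard complex Gaussians. Given $R>0$, split
\[
X_s=R\,c_sY_s+W_s,\qquad W_s=X_s1_{\{|X_s|>R|Y_s|\}},
\]
where the random coefficients $c_s$ satisfy $|c_s|\le1$. Then
\[
\|W_s\|_{L^2(\Omega)}\le\epsilon(R):=
\big(\E\,|Z|^21_{\{|Z|>R|Z'Z''|\}}\big)^{1/2},
\]
and $\epsilon(R)\to0$ as $R\to\infty$ by dominated convergence.

Let $t=\min(r,2)$. For fixed $x$, the sum $\sum_s\lambda_sX_se_s(x)$ is a
Gaussian whose $L^t(\Omega)$ norm is a constant multiple of
$\|\sum_s\lambda_sv_se_s(x)\|_H$. Hence
\begin{multline*}
\Big\|\sum_s\lambda_sv_se_s(x)\Big\|_H
\lesssim R\,\Big\|\sum_sc_s\,a_s(F)\,b_s(G)\,e_s(x)\Big\|_{L^r(\Omega)}\\
+\Big\|\sum_s\lambda_sW_se_s(x)\Big\|_{L^2(\Omega)} .
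\end{multline*}
Take $L^r$ norms in $x$. By Fubini's theorem, \eqref{scalar} and H\"older's
inequality, the first term contributes at most
\[
RA\,\big(\E\|F\|_p^p\big)^{1/p}\big(\E\|G\|_q^q\big)^{1/q}\lesssim RA .
\]
The second contributes at most $\epsilon(R)K$, by the definition of $K$ applied
to the vectors $W_s/\epsilon(R)$ in the Hilbert space $L^2(\Omega)$. Taking the
supremum over the $v_s$ gives $K\le C(RA+\epsilon(R)K)$ with $C=C_{p,q}$. It
remains to choose $R$ with $C\epsilon(R)\le\frac12$.
\end{proof}

\section{Functions with one sided spectrum}\label{seconesided}

We call a Schwartz function on $\R$ \emph{one sided at scale $2^j$} if its
spectrum lies in $[-16\cdot2^j,\infty)$ or in $(-\infty,16\cdot2^j]$.

\begin{lemma}\label{peetre}
If $\Phi$ is one sided at scale $2^j$ and $\theta\in\Theta$, then
\[
|\theta(2^{-j}D)\Phi(y)|\lesssim M_{1/2}\Phi(y)\qquad\text{for all }y\in\R .
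\]
\end{lemma}

\begin{proof}
After a translation, a dilation and possibly a reflection, we have $y=0$,
$j=0$, and the spectrum lies in $[-16,\infty)$. The function
\[
U(z)=\int\hat\Phi(\eta)e^{2\pi iz(\eta+16)}\,d\eta
\]
is bounded and continuous on the closed upper half plane and holomorphic
inside, and $|U|=|\Phi|$ on $\R$. So $|U|^{1/2}$ is bounded and subharmonic,
and it lies below the Poisson integral of its boundary values. For real $u$
this gives
\[
|U(u+i)|^{1/2}\le\frac1\pi\int\frac{|\Phi(v)|^{1/2}}{1+(u-v)^2}\,dv
\lesssim(1+u^2)\,M(|\Phi|^{1/2})(0).
\]
By Fourier inversion we can write
\[
\theta(\eta)e^{2\pi(\eta+16)}=\int\kappa(u)e^{2\pi iu(\eta+16)}\,du,
\qquad|\kappa(u)|\lesssim(1+|u|)^{-6}.
\]
Therefore
\[
|\theta(D)\Phi(0)|=\Big|\int\kappa(u)U(u+i)\,du\Big|
\lesssim M_{1/2}\Phi(0)\int\frac{(1+u^2)^2}{(1+|u|)^6}\,du,
\]
and the last integral converges.
\end{proof}

\begin{lemma}\label{synthesis}
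Let $\frac12<r<\infty$ and $\theta\in\Theta$. If $(\Phi_j)$ is a finite
sequence and each $\Phi_j$ is one sided at scale $2^j$, then
\[
\Big\|\sum_j\theta(2^{-j}D)\Phi_j\Big\|_r\lesssim\|(\Phi_j)\|_{L^r(l^2)} .
\]
\end{lemma}

\begin{proof}
Let $h$ be the sum on the left. The product $\psi(2^{-k}\eta)\theta(2^{-j}\eta)$
vanishes unless $|k-j|\le5$. In that case it is a bounded multiple of
$\tilde\theta(2^{-j}\eta)$ for some $\tilde\theta\in\Theta$. By
Lemma~\ref{peetre},
\[
|\psi(2^{-k}D)h|\lesssim\sum_{|j-k|\le5}M_{1/2}\Phi_j .
\]
Now apply \eqref{revLP} and \eqref{FS}.
\end{proof}

For $r>1$, Lemma~\ref{synthesis} holds without any assumption on the spectra,
being the dual of \eqref{LP}. So this section is needed only for $r\le1$.

\section{Discretization}\label{disc}

We discretize in $x$ only, with the tiles of \cite[Section 5]{MTT}. For
$\xi\in\R^2$ write $\tilde\xi=(\xi_1,\xi_2,-\xi_1-\xi_2)$, and let
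$\tilde\Gamma=\{\tilde\xi:\xi\in\Gamma_1\}$. The definitions involve two large
parameters $C_0,N\ge2$, which are fixed in Section~\ref{tf}.

\begin{definition}[Whitney cubes]
A \emph{shifted dyadic interval} is an interval $2^k(l+(0,1)+(-1)^k\alpha)$
with $k,l\in\Z$ and $\alpha\in\{0,\frac13,\frac23\}$. Let $\bQ$ be the set of
cubes $Q=\omega_1\times\omega_2\times\omega_3$, with shifted dyadic sides of
common length $\ell(Q)$, which meet the plane $\{\tilde\xi:\xi\in\R^2\}$ and
satisfy
\[
C_0\,\ell(Q)\le\dist(Q,\tilde\Gamma)\le4C_0\,\ell(Q).
\]
\end{definition}

\begin{definition}[Tri-tiles and wave packets]\label{tiles}
A \emph{tri-tile} $s$ consists of a cube
$Q_s=\omega_{s,1}\times\omega_{s,2}\times\omega_{s,3}\in\bQ$ and a dyadic
interval $I_s$ of length $1/\ell(Q_s)$. \emph{Wave packets} for $s$ are
functions $\varphi_{s,\nu}$, $\nu=1,2,3$, with spectrum in
$\frac9{10}\omega_{s,\nu}$ and
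\[
|\varphi_{s,\nu}(x)|\le|I_s|^{-1/2}\big(1+\dist(x,I_s)/|I_s|\big)^{-N}.
\]
Given wave packets, we put
\[
a_s(f)=\lb f,\varphi_{s,1}\rb,\qquad b_s(g)=\lb g,\varphi_{s,2}\rb,\qquad
e_s=|I_s|^{-1/2}\,\overline{\varphi_{s,3}} .
\]
\end{definition}

For functions of $(x,y)$, these pairings are taken in $x$. Thus $a_s(f)$ and
$b_s(g)$ are functions of $y$, while $e_s$ is a function of $x$.

\begin{definition}[Model operators]
Take a finite set of tri-tiles $s$ with wave packets, a finite set of integers
$j$, coefficients $|c_{s,j}|\le1$, and $\theta,\theta'\in\Theta$. With
$\Delta_j=\theta(2^{-j}D)$ and $\Delta_j'=\theta'(2^{-j}D)$, put
\begin{align*}
T^{[1]}(f,g)&=\sum_j\Delta_j\Big(\sum_sc_{s,j}\,a_s(f)\,b_s(\Delta_j'g)\,e_s\Big),\\
T^{[2]}(f,g)&=\sum_j\Delta_j\Big(\sum_sc_{s,j}\,a_s(\Delta_j'f)\,b_s(g)\,e_s\Big),\\
T^{[3]}(f,g)&=\sum_j\sum_sc_{s,j}\,a_s(\Delta_jf)\,b_s(\Delta_j'g)\,e_s .
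\end{align*}
\end{definition}

\begin{thm}\label{model}
Let $1<p,q<\infty$ and $\frac1r=\frac1p+\frac1q<\frac32$. For suitable $C_0$
and $N$,
\[
\|T^{[\nu]}(f,g)\|_r\lesssim\|f\|_p\|g\|_q,\qquad f,g\in\cD,\quad\nu=1,2,3,
\]
uniformly over all model operators.
\end{thm}

This is proved in Section~\ref{proof}. The reduction to it is routine. We give
the details because the position of the cutoffs in $T^{[1]}$ and $T^{[2]}$
matters.

\begin{proof}[Proof that Theorem~\ref{model} implies Theorem~\ref{main}]
\emph{Step 1: preliminary reductions.} We may assume $p,q<\infty$. Indeed,
\[
\int T_m(f,g)\,h=\int T_{m^*}(g,h)\,f,
\]
where $m^*(\xi,\eta)=m((-\xi_1-\xi_2,\xi_1),(-\eta_1-\eta_2,\eta_1))$ satisfies
\eqref{symbol} for another non degenerate line. So the case $p=\infty$ follows
from the $L^q\times L^{q'}\to L^1$ bound for $T_{m^*}$, and the case
$q=\infty$ is symmetric.

We may also assume $f,g\in\cD$. To see this, multiply $\hat f$ and $\hat g$ by
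$\sigma(\epsilon\xi)\sigma(\epsilon\eta)(1-\sigma(\eta/\epsilon))$. This
increases $\|f\|_p$ and $\|g\|_q$ by at most a constant factor. As
$\epsilon\to0$ the outputs converge pointwise to $T_m(f,g)$, and Fatou's lemma
applies.

\emph{Step 2: partitions of unity.} Given $\xi\notin\Gamma_1$, take the power
of two $\ell$ with $2C_0\ell\le\dist(\tilde\xi,\tilde\Gamma)<4C_0\ell$. The
centers of the shifted dyadic intervals of length $\ell$ are $\ell/3$ apart, so
$\tilde\xi$ lies in the closure of $\frac13Q$ for some $Q\in\bQ$. The cubes in
$\bQ$ have bounded overlap, and those that meet have comparable sizes. Hence
there is a smooth partition of unity $1=\sum_{Q\in\bQ}\chi_Q$ on
$\R^2\setminus\Gamma_1$ with $\chi_Q$ supported in
$\{\xi:\tilde\xi\in\frac12Q\}$ and
$|\partial^\alpha\chi_Q|\lesssim\ell(Q)^{-|\alpha|}$.

For $\eta_1\eta_2\ne0$ we have $1=\sum_{\nu=1}^3\sum_jw^{[\nu]}(2^{-j}\eta)$,
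where the functions $w^{[\nu]}$, and linear coordinates $\zeta$ adapted to
them, are given by
\begin{align*}
w^{[1]}(\eta)&=\sigma(8\eta_1)\psi(\eta_2),&\zeta&=(\eta_1+\eta_2,\eta_2),\\
w^{[2]}(\eta)&=\psi(\eta_1)\sigma(8\eta_2),&\zeta&=(\eta_1+\eta_2,\eta_1),\\
w^{[3]}(\eta)&=\textstyle\sum_{|l|\le2}\psi(2^{-l}\eta_1)\psi(\eta_2),
&\zeta&=(\eta_1,\eta_2).
\end{align*}
In each case $\frac18\le|\zeta_1|,|\zeta_2|\le8$ on the support of $w^{[\nu]}$.
By dominated convergence, $T_m(f,g)$ is the pointwise sum of the functions
$T_\mu(f,g)$ over the pieces
\[
\mu(\xi,\eta)=m(\xi,\eta)\,\chi_Q(\xi)\,w^{[\nu]}(2^{-j}\eta).
\]
Only finitely many $j$ contribute, since $f,g\in\cD$.

\emph{Step 3: expansion of one piece.} Fix $\nu$, $j$ and
$Q=\omega_1\times\omega_2\times\omega_3$, and write $\ell=\ell(Q)$. Take a real
$\rho\in C_c^\infty(-\frac25,\frac25)$ equal to $1$ on $[-\frac14,\frac14]$.
For an interval $\omega$ with center $c$, put
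$\rho_\omega(t)=\rho((t-c)/|\omega|)$. Take a smooth $\vartheta$ supported in
$\{\frac1{16}\le|t|\le16\}$ and equal to $1$ on $\{\frac18\le|t|\le8\}$, and
put $\vartheta_n(t)=\vartheta(t)e^{2\pi int/32}$. Expanding $\mu$ in a Fourier
series in the four variables $\xi_1,\xi_2,\zeta_1,\zeta_2$ gives
\begin{equation}\label{series}
\mu(\xi,\eta)=\sum_{k,n\in\Z^2}c^{k,n}_{Q,j}\prod_{l=1}^2
\rho_{\omega_l}(\xi_l)\,e^{2\pi ik_l\xi_l/\ell}\,\vartheta_{n_l}(2^{-j}\zeta_l).
\end{equation}
On the support of $\mu$ we have $\dist(\xi,\Gamma_1)\sim\ell$ and
$|\eta|\sim2^j$. So \eqref{symbol} gives
$|c^{k,n}_{Q,j}|\lesssim_L(1+|k|+|n|)^{-L}$ for every $L$, uniformly in $Q$
and $j$.

For a tri-tile $s$ with $Q_s=Q$, let $x_s$ be the left endpoint of $I_s$. For
$b\in\Z$ and $l=1,2,3$, define $\varphi^b_{s,l}$ by
\[
\widehat{\varphi^b_{s,l}}(t)=|I_s|^{1/2}\rho_{\omega_l}(t)\,
e^{-2\pi it(x_s+b|I_s|)} .
\]
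After division by $C_N(1+|b|)^N$ these are wave packets for $s$.

For fixed $y$, the Schwartz function $u=T_\mu(f,g)(\cdot,y)$ has spectrum in
$-\frac12\omega_3$. Therefore $\hat u(t)$ equals $\rho_{\omega_3}(-t)$ times
the $\ell$-periodization of $\hat u$. By Poisson summation, this is the
sampling formula
\[
u=\sum_{s:\,Q_s=Q}|I_s|^{1/2}\,u(x_s)\,\overline{\varphi^0_{s,3}} .
\]
We compute each sample $u(x_s)$ from \eqref{series}. For $\nu=1$ the result is
\begin{multline}\label{expansion}
T_\mu(f,g)=\sum_{k,n\in\Z^2}c^{k,n}_{Q,j}\sum_{s:\,Q_s=Q}
|I_s|^{-1/2}\,\overline{\varphi^0_{s,3}}\\
\times\vartheta_{n_1}(2^{-j}D)\Big(\lb f,\varphi^{k_1}_{s,1}\rb\,
\lb\vartheta_{n_2}(2^{-j}D)g,\varphi^{k_2}_{s,2}\rb\Big).
\end{multline}
The series converges absolutely at every point, because the second line is
bounded by $C|I_s|\,\|\hat f\|_1\|\hat g\|_1$. For $\nu=2,3$ the formula is the
same, with the two multipliers placed as in $T^{[2]}$ and $T^{[3]}$.

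\emph{Step 4: summation.} Fix $\nu,k,n$, and sum the corresponding terms of
\eqref{expansion} over the contributing $j$ and any finite set of tri-tiles.
Since $\|\vartheta_b\|_{C^6}\lesssim(1+|b|)^6$, we obtain a model operator
$T^{[\nu]}(f,g)$ times a constant of size $O((1+|k|+|n|)^{2N+12-L})$. Let
$\tau=\min(1,r)$, so that $\|\cdot\|_r^\tau$ is subadditive, and choose $L$
with $\tau(L-2N-12)>4$. Then the bounds given by Theorem~\ref{model} can be
summed over $k,n\in\Z^2$. Fatou's lemma removes the restriction to finitely
many tri-tiles, and \eqref{holder} follows.
\end{proof}

\section{A result from time frequency analysis}\label{tf}

We quote the Lacey--Thiele theorem in its model form. It concerns scalar
functions of one variable.

\begin{thm}\label{LT}
Let $C_0$ be sufficiently large in terms of $\Gamma_1$. Let $1<p,q<\infty$ and
$\frac1r=\frac1p+\frac1q<\frac32$. Then there are $N$ and $A$ such that
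\[
\Big\|\sum_{s\in S}c_s|I_s|^{-1/2}\lb f,\varphi_{s,1}\rb\lb g,\varphi_{s,2}\rb\,
\overline{\varphi_{s,3}}\Big\|_{L^r(\R)}\le A\|f\|_{L^p(\R)}\|g\|_{L^q(\R)}
\]
for every finite set $S$ of tri-tiles, every choice of wave packets, and all
$|c_s|\le1$.
\end{thm}

With slightly different conventions for the tiles, this is
\cite[Proposition 3]{LT2} for $p,q<2$, and it is contained in
\cite[Theorem 2.14]{La} for the whole range. With our conventions it is what
Muscalu, Tao and Thiele prove in \cite{MTT} in the case $n=3$, $k=1$. To match
the notation, note that in Section 5 of that paper the multiplier is discarded,
and the quantity estimated from then on is
\[
\sum_s|I_s|\prod_{\nu=1}^3\|f_\nu\|_{s,\nu},\qquad
\|f\|_{s,\nu}=\frac1{|I_s|}\int|P_{s,\nu}f|\,
\Big(1+\frac{\dist(x,I_s)}{|I_s|}\Big)^{-N}dx .
\]
Here $P_{s,\nu}$ is a smooth multiplier equal to $1$ on
$\frac9{10}\omega_{s,\nu}$. Since
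$|\lb f,\varphi_{s,\nu}\rb|=|\lb P_{s,\nu}f,\varphi_{s,\nu}\rb|
\le|I_s|^{1/2}\|f\|_{s,\nu}$, this quantity dominates the trilinear form of the
operator in Theorem~\ref{LT}. The passage from its restricted type estimates to
$L^r$ bounds is in Section 3 of the same paper.

We now fix $C_0$ and $N$ as in Theorem~\ref{LT}. The theorem then says exactly
that the $a_s,b_s,e_s$ of Definition~\ref{tiles} satisfy the hypothesis
\eqref{scalar} of Lemma~\ref{random}.

\section{Proof of the main theorem}\label{proof}

It remains to prove Theorem~\ref{model}. Let $f,g\in\cD$.

\subsection*{The operator $T^{[3]}$}
Fix $y$. By the Cauchy--Schwarz inequality, the numbers
\[
u_s=\sum_jc_{s,j}\,a_s(\Delta_jf)(y)\,b_s(\Delta_j'g)(y)
\]
satisfy \eqref{lambda} for the sequences $(\Delta_jf(\cdot,y))_j$ and
$(\Delta_j'g(\cdot,y))_j$. Lemma~\ref{random} with $H=\C$ gives
\[
\|T^{[3]}(f,g)(\cdot,y)\|_{L^r_x}\lesssim
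\|(\Delta_jf(\cdot,y))_j\|_{L^p_x(l^2)}\,\|(\Delta_j'g(\cdot,y))_j\|_{L^q_x(l^2)} .
\]
Take the $L^r$ norm in $y$. H\"older's inequality, Fubini's theorem and
\eqref{LP} bound the right side by $C\|f\|_p\|g\|_q$.

\subsection*{The operators $T^{[1]}$ and $T^{[2]}$}
By symmetry it is enough to treat $T^{[1]}$. Write $f=f_++f_-$, where
$\hat f_\pm=1_{\{\pm\eta>0\}}\hat f$. Then $f_\pm\in\cD$, and
$\|f_\pm\|_p\lesssim\|f\|_p$ by the boundedness of the Hilbert transform. So we
may assume that $\hat f$ is supported in one of the half planes $\pm\eta>0$.
We have
\[
T^{[1]}(f,g)=\sum_j\Delta_j\Phi_j,\qquad
\Phi_j(x,y)=\sum_sc_{s,j}\,a_s(f)(y)\,b_s(\Delta_j'g)(y)\,e_s(x).
\]

First fix $x$. All the functions $a_s(f)$ have spectrum in the same half line,
$(0,\infty)$ or $(-\infty,0)$, and $b_s(\Delta_j'g)$ has spectrum in
$[-16\cdot2^j,16\cdot2^j]$. Hence $\Phi_j(x,\cdot)$ is one sided at scale
$2^j$. Applying Lemma~\ref{synthesis} and integrating in $x$, we get
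\begin{equation}\label{square}
\|T^{[1]}(f,g)\|_{L^r(\R^2)}\lesssim\|(\Phi_j)_j\|_{L^r(\R^2;\,l^2)} .
\end{equation}

Next fix $y$. Then $(\Phi_j(\cdot,y))_j=\sum_su_se_s$, where
\[
u_s=\big(c_{s,j}\,a_s(f)(y)\,b_s(\Delta_j'g)(y)\big)_j\in l^2 .
\]
These vectors satisfy \eqref{lambda} for the one term sequence $f(\cdot,y)$ and
the sequence $(\Delta_j'g(\cdot,y))_j$. Lemma~\ref{random} with $H=l^2$ gives
\[
\|(\Phi_j(\cdot,y))_j\|_{L^r_x(l^2)}\lesssim
\|f(\cdot,y)\|_{L^p_x}\,\|(\Delta_j'g(\cdot,y))_j\|_{L^q_x(l^2)} .
\]
Take the $L^r$ norm in $y$, and use H\"older's inequality and \eqref{LP} as
before. Together with \eqref{square}, this yields
$\|T^{[1]}(f,g)\|_r\lesssim\|f\|_p\|g\|_q$. Theorem~\ref{model} is proved, and
with it Theorem~\ref{main}. \qed

\begin{remark}
This section uses nothing about $a_s,b_s,e_s$ beyond \eqref{scalar}, and it
works for all $1<p,q<\infty$ for which \eqref{scalar} holds. The restriction
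$r>\frac23$ enters only through Theorem~\ref{LT}.
\end{remark}

\end{document}
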